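\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Gw}{\Gamma^{\omega}}
\newcommand{\Gs}{\Gamma^{\sharp}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Makanin--Razborov diagrams]{Makanin--Razborov diagrams for all relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated relatively hyperbolic group, with arbitrary parabolic subgroups and possibly with torsion. For every finitely presented group $G$ we construct a finite Makanin--Razborov diagram, which parametrises $\Hom(G,\Gamma)$ in terms of modular automorphisms and of equations in the parabolic subgroups. For non-elementary $\Gamma$, such diagrams exist for all finitely generated $G$ if and only if the parabolic subgroups are equationally Noetherian. Both results come from theorems about acylindrical actions on hyperbolic graphs.
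\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group which is hyperbolic relative to subgroups $P_1,\dots,P_p$. We describe the set $\Hom(G,\Gamma)$, assuming nothing about the $P_i$ and allowing torsion.

A presentation of $G$ is a system of equations, and $\Hom(G,\Gamma)$ is its set of solutions in $\Gamma$. A Makanin--Razborov diagram is a finite parametrisation of this set. Over free groups such diagrams are due to Razborov \cite{Raz}, Kharlampovich and Myasnikov \cite{KM}, and Sela \cite{Sela1}. They were extended to torsion-free hyperbolic groups by Sela \cite{Sela7}, to limit groups by Alibegovi\'c \cite{Ali}, to torsion-free relatively hyperbolic groups with abelian parabolics by Groves \cite{Groves}, and to all hyperbolic groups by Weidmann and Reinfeldt \cite{WR}.

All of these groups are \emph{equationally Noetherian}: any system of equations in finitely many variables has the same solutions as some finite subsystem. Groves and Hull \cite[Theorem D]{GH} proved that $\Gamma$ has this property whenever the $P_i$ do. They also announced diagrams, modulo non-divergent homomorphisms, for equationally Noetherian families of acylindrically hyperbolic groups. The only diagrams known to us which do not need the Noetherian property are those of Jaligot and Sela \cite{JS}, for homomorphisms from a finitely presented group to free products. Jaligot and Sela suggested extensions to acylindrical splittings and to relatively hyperbolic groups, and left open the case of finitely generated $G$.

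Two definitions are needed to state our results. The modular group $\Mod(G)\le\Aut(G)$ is recalled in Section \ref{s:short}.

\begin{definition}
A \emph{resolution} of $G$ is a sequence of epimorphisms
\[ G\xrightarrow{\ \pi_1\ }G_1\xrightarrow{\ \pi_2\ }\cdots\xrightarrow{\ \pi_k\ }G_k \]
together with finitely generated subgroups $M_i\le\Mod(G_i)$. A homomorphism $h$ \emph{factors through} the resolution, with \emph{terminal map} $h'$, if
\[ h=h'\circ\alpha_k\circ\pi_k\circ\cdots\circ\alpha_1\circ\pi_1\qquad\text{for some }\alpha_i\in M_i. \]
\end{definition}

\begin{definition}\label{d:ext}
For each $i$ let $Q_i=(P_i*F_i)/\ncl{\Sigma_i}$, where $F_i$ is free of finite rank and $P_i$ embeds in $Q_i$. Amalgamate each $Q_i$ to $\Gamma$ along $P_i$, and call the result $\Gamma'$. A \emph{parabolic extension} $\Gh$ of $\Gamma$ is obtained from such a group $\Gamma'$ by adding finitely many stable letters $y_j$, each centralising a finite (possibly trivial) subgroup $\Phi_j\le\Gamma'$. A \emph{specialisation} is a retraction $\rho\colon\Gh\to\Gamma$ with $\rho(Q_i)=P_i$ for all $i$.
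\end{definition}

To give a specialisation is to give a solution of each system $\Sigma_i$ in $P_i$, and then an element of the centraliser of each $\rho(\Phi_j)$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\Gamma$ be finitely generated and hyperbolic relative to $P_1,\dots,P_p$, and let $G$ be a finitely generated group. Suppose that
\begin{enumerate}
\item[(a)] $G$ is finitely presented, or
\item[(b)] each $P_i$ is equationally Noetherian.
\end{enumerate}
Then there are finitely many resolutions of $G$, each with a homomorphism $\theta\colon G_k\to\Gh$ to a parabolic extension, such that $\Hom(G,\Gamma)$ is exactly the set of maps
\[ \rho\circ\theta\circ\alpha_k\circ\pi_k\circ\cdots\circ\alpha_1\circ\pi_1 \]
with $\alpha_i\in M_i$ and $\rho$ a specialisation.

In case (a) the groups $G_i$ are finitely presented and the systems $\Sigma_i$ are finite. In case (b) the $G_i$ are $\Gamma$--limit groups, $\theta$ is injective, and each $\Sigma_i$ is equivalent to a finite subsystem.
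\end{theorem}

Joined at $G$, these resolutions form a finite rooted tree, which we call a \emph{Makanin--Razborov diagram} for $G$ over $\Gamma$. Neither hypothesis can simply be dropped.

\medskip
\noindent\textbf{Corollary \ref{c:sharp}.}
\emph{Let $\Gamma$ be a finitely generated non-elementary relatively hyperbolic group. Every finitely generated group has a Makanin--Razborov diagram over $\Gamma$ if and only if the parabolic subgroups are equationally Noetherian.}
\medskip

CAT$(0)$ groups with isolated flats are hyperbolic relative to virtually abelian subgroups \cite{HK}. So case (b) supplies the diagrams asked for by Sela in \cite[I.8(iii)]{SelaP}, which \cite{Groves} obtained in the torsion-free case with abelian parabolics. The bending moves of \cite{Ali,Groves} prevent a factorisation of homomorphisms into modular automorphisms and fixed maps (see \cite[Section 6]{Groves}). They do not occur here, their role being taken by the last map $\rho$.

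Most of the proof uses only an acylindrical action, and it is uniform in the action. Two of the results along the way are as follows.

\medskip
\noindent\textbf{Theorem \ref{t:acyl}(a).}
\emph{Fix a finitely presented group $G$, a hyperbolicity constant and acylindricity constants. There are finitely many resolutions of $G$, each with a splitting of its last group over finite subgroups, and a number $D$, with the following property. Every homomorphism from $G$ to a group acting with these constants factors through one of the resolutions, with a terminal map of norm at most $D$ on each vertex group.}

\medskip
\noindent\textbf{Theorem \ref{t:good}.}
\emph{Every limit group of a uniformly acylindrical family is finitely presented relative to finitely many bounded (that is, non-divergent) subgroups.}
\medskip

The shortening argument is that of Rips and Sela \cite{RS}. The minimal counterexample of Section \ref{s:limit} is Sela's \cite{Sela7}, as adapted in \cite{Groves,JS,GH}, and the passage from sequences to a finite diagram follows \cite{JS}. The main change is in Section \ref{s:quot}, where those papers use a JSJ decomposition. We show instead that finitely many splittings, not necessarily compatible, suffice for all shortening, and that the resulting deformations satisfy a finite list of conditions. We do not claim that our diagrams are canonical or computable.

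Section \ref{s:prelim} collects background. Section \ref{s:short} contains the shortening argument and Section \ref{s:quot} constructs shortening quotients. In Section \ref{s:limit} we prove Theorem \ref{t:good} and a descending chain condition. The diagrams are built in Section \ref{s:MR}, and Section \ref{s:sharp} proves the converse.

\section{Preliminaries}\label{s:prelim}

\subsection{Acylindrical actions and relatively hyperbolic groups}

Fix $\delta$ and functions $R,N$. By an \emph{action} we mean an action of a group $\Gamma$ on a connected $\delta$--hyperbolic graph $X$ such that, whenever $d(x,y)\ge R(\epsilon)$, at most $N(\epsilon)$ elements move both $x$ and $y$ by at most $\epsilon$. A \emph{constant} depends only on $\delta,R,N$. We use the following facts; see also \cite[Section 2]{GH}.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item Each element either has bounded orbits or is loxodromic. Stable translation lengths of loxodromic elements are bounded below by a positive constant \cite[Lemma 2.2]{Bow}.
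\item A subgroup with bounded orbits has an orbit of diameter at most a constant \cite[III.$\Gamma$.3.3]{BH}.
\item If $g$ is loxodromic, then $E(g)=\{f: fg^nf^{-1}=g^{\pm n}\text{ for some }n>0\}$ is the unique maximal virtually cyclic subgroup containing $g$. Its finite subgroups have order at most a constant $K$ \cite[6.5, 6.6]{DGO}, \cite[Lemma 6.8]{OsinAH}.
\end{enumerate}
\end{lemma}

Let $E^+(g)\le E(g)$ be defined by the plus sign. Then $E^+(g)=\Phi\rtimes\langle t\rangle$ with $|\Phi|\le K$. For $M=(K!)^2$ and $f\in\Phi$ we have $(ft^j)^M=t^{jM}$. So the $M$th powers in $E^+(g)$ form an infinite cyclic subgroup $Z(g)$ of bounded index in $E(g)$, and it has the following property.
\begin{itemize}
\item[(Z)] Every nontrivial $z\in Z(g)$ is loxodromic, with $Z(z)=Z(g)$. The elements of $\Gamma$ which centralise $z$ are those of $E^+(g)$, and the elements which invert $z$ are those of $E(g)\smallsetminus E^+(g)$.
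\end{itemize}

If $\Gamma$ is generated by a finite set $\mathcal A$ and is hyperbolic relative to $P_1,\dots,P_p$, we take for $X$ the Cayley graph with respect to the disjoint union of $\mathcal A$ and the sets $P_i\smallsetminus\{1\}$. It is hyperbolic and the action is acylindrical \cite[Proposition 5.2]{OsinAH}. A $P_i$--edge of a polygon in $X$ is \emph{isolated} if no other $P_i$--edge of the polygon has its endpoints in the same coset of $P_i$.

\begin{lemma}[{\cite[Proposition 3.2]{OsinPF}}]\label{l:isol}
For each $n$ there is a finite subset of $\Gamma$ containing the label of every side of a geodesic $n$--gon in $X$ which is an isolated $P_i$--edge.
\end{lemma}

\subsection{Ultraproducts and limit groups}

Fix a non-principal ultrafilter $\omega$ on $\N$ and a sequence of actions $(\Gamma_n,X_n)$. Write $\Gw$ and $X^\omega$ for the ultraproducts, and $\Z^\omega,\N^\omega$ for the ultrapowers of $\Z,\N$. Distances between vertices of $X^\omega$ lie in $\N^\omega$, and are called \emph{finite} if they lie in $\N$.

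A set is \emph{internal} if it is an ultraproduct of subsets. By \L o\'s's theorem, a set defined by a first-order formula from internal data is internal. Thus a non-empty internal subset of $\N^\omega$ has a least element, and a non-empty internal subset of $\Z^\omega$ closed under adding $\pm1$ is all of $\Z^\omega$. We often use \emph{saturation}: a countable family of internal sets with the finite intersection property has non-empty intersection.

An element $g=(g_n)\in\Gw$ is \emph{loxodromic} if $\omega$--almost every $g_n$ is. We then define $E(g)$, $E^+(g)$ and $Z(g)$ as ultraproducts. The group $Z(g)$ is torsion-free abelian, has finite index in $E(g)$, and satisfies (Z) in $\Gw$.

A \emph{limit group} is a finitely generated subgroup of $\Gw$. It is a \emph{$\Gamma$--limit group} if $\Gamma_n=\Gamma$ for all $n$. If $H$ has a finite generating set $S$, we identify a homomorphism $\psi$ from $H$ to $\Gamma_n$ or $\Gw$ with the tuple $\psi|_S$, and define its \emph{norm} by
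\[ \|\psi\|=\min_x\sum_{s\in S}d(x,\psi(s)x), \]
where $x$ ranges over vertices.

\begin{definition}
A subgroup of $\Gw$ is \emph{bounded} if it is finitely generated and its inclusion has finite norm.
\end{definition}

These are the non-divergent limit groups of \cite{GH}. They may contain loxodromic elements. The notion is independent of the generating set, and passes to conjugates and to finitely generated subgroups. By Lemma \ref{l:basic}, finite subgroups are bounded, and so is $\langle g\rangle$ if $g$ is not loxodromic.

For $H\le L\le\Gw$, a homomorphism $L\to\Gw$ is \emph{a conjugation on $H$} if it agrees on $H$ with conjugation by an element of $\Gw$. For an automorphism of $L$ we require the conjugator to lie in $L$.

\subsection{The limiting $\R$--tree}

Let $\lambda=(\lambda_n)\in\N^\omega$ be infinite and let $o=(o_n)\in X^\omega$. The ultralimit $\mathcal T$ of the spaces $(X_n,d/\lambda_n,o_n)$ is an $\R$--tree. The group $\Gamma_\lambda$ of those $g\in\Gw$ with $d(o,go)=O(\lambda)$ acts on it. The next lemma is a version of a standard one; compare \cite[Section 4]{GH}.

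\begin{lemma}\label{l:arc}
There is a constant $C$ such that the following hold for $A\le\Gamma_\lambda$.
\begin{enumerate}
\item If $A$ fixes a tripod then $|A|\le C$.
\item Suppose that $A$ fixes an arc $I$ and $|A|>C$. Then any element of $\Gamma_\lambda$ fixing a subarc of $I$ fixes $I$. Moreover, the centre of $A$ contains a loxodromic element $c$ such that, for all $p,q\in I$, there is $m\in\Z^\omega$ with $c^m\in\Gamma_\lambda$ and $c^mq=p$.
\item Suppose that $A$ preserves a line which $g\in A$ translates nontrivially. Then $g$ is loxodromic with infinite translation length, $A\le E(g)$, and $A\cap E^+(g)$ is the subgroup preserving the orientation of the line.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa$ large in terms of $\delta$ we have two standard facts.
\begin{itemize}
\item[(i)] If $f$ moves the ends of a geodesic $\gamma$ by at most $r$, there is $s(f)\in[-r,r]$ with $d(f\gamma(t),\gamma(t+s(f)))\le\kappa$ whenever $\gamma(t)$ is at least $2r+\kappa$ from the ends.
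\item[(ii)] If $d(x,g^2x)\ge d(x,gx)+2\kappa+a$ with $a>0$, then $d(x,g^mx)\ge a|m|$ for all $m$.
\end{itemize}
Put $N_1=N(8\kappa)$. Suppose that $\gamma$ has infinite length, and that $f,g,g^2,\dots,g^{N_1}$ move its ends by at most a hundredth of this length. By (i), the commutators $[f,g^j]$ with $0\le j\le N_1$ move each point of the middle third of $\gamma$ by at most $8\kappa$. So two of them coincide, and
\begin{equation}\label{e:comm}
f\text{ commutes with }g^j\text{ for some }1\le j\le N_1.
\end{equation}

Let $C=N(21\kappa)$. Suppose that $A$ fixes an arc $I$, represented by a geodesic $\gamma$. Then $s(f)=o(\lambda)$ for $f\in A$, and at most $C$ elements of $A$ have $|s(f)|\le20\kappa$. If $A$ fixes a tripod and $I$ joins two of its ends, then $A$ moves the centre of the corresponding triangle by at most $\kappa$, provided $\kappa$ was chosen large enough. So $|s(f)|\le2\kappa$ for all $f\in A$, which proves (1).

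If $|A|>C$, choose $g\in A$ with $s=|s(g)|>20\kappa$, and let $x$ be the midpoint of $\gamma$. By (i) and (ii),
\[ |m|s/2\le d(x,g^mx)\le2|m|s\qquad(m\in\Z^\omega). \]
So $g$ is loxodromic. Since $s=o(\lambda)$, the points $g^mx$ with $ms=O(\lambda)$ form a bi-Lipschitz copy of $\R$ in $\mathcal T$, that is, a line $\ell$. These powers of $g$ act transitively on $\ell$, while $g$ fixes $\ell$ pointwise. By (1), $\ell$ is the whole fixed set of $g^j$ for each non-zero $j\in\Z$, so $I\subset\ell$. An element $f$ fixing a subarc of $I$ satisfies \eqref{e:comm}, so it preserves $\ell$ and therefore fixes $\ell$. It also lies in $E^+(g)$. This proves (2), with $c=g^M$.

In (3), the claim about $g$ follows from (ii). Applying \eqref{e:comm} to a long arc of the line shows that each orientation-preserving $f$ lies in $E^+(g)$. If $f$ reverses orientation then $fgf^{-1}\in E^+(g)$. So $f$ normalises $Z(g)$ and lies in $E(g)$, but it does not commute with $g^M$.
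\end{proof}

We use Guirardel's structure theorem in the following form.

\begin{theorem}[{\cite[Theorem 5.1 and Section 1]{Gui}}]\label{t:Gui}
Let a finitely generated group $V$ act minimally and nontrivially on an $\R$--tree $T$, and let $\mathcal H$ be a finite family of subgroups, each fixing a point. Suppose that tripod stabilisers have order at most $C$, that an arc whose stabiliser has order greater than $C$ has the same stabiliser as its subarcs, and that $V$ does not split relative to $\mathcal H$ over a subgroup of order at most $C$.

Then $T$ is covered by an invariant family of closed non-degenerate subtrees, called pieces. Distinct pieces share at most one point, and each arc is covered by finitely many pieces. Each piece $Y$, with stabiliser $W$, is of one of three types.
\begin{itemize}
\item Edge: $Y$ is an arc, fixed pointwise by $W$.
\item Axial: $Y$ is a line, and the image of $W$ in its isometry group is finitely generated and has dense orbits.
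\item Seifert: $Y$ is not a line, and $W$ modulo the kernel of its action on $Y$ is the fundamental group of a compact hyperbolic $2$--orbifold. The tree $Y$ is dual to an arational measured foliation on this orbifold.
\end{itemize}
\end{theorem}

In the Seifert case the kernel has order at most $C$. By arationality, only elements of the kernel fix an arc of $Y$, and point stabilisers in $W$ are finite or are preimages of boundary subgroups.

The \emph{skeleton} is the bipartite simplicial tree whose vertices are the pieces and the points lying in more than one piece. It is a minimal $V$--tree, and subgroups fixing a point of $T$ are elliptic in it \cite[Section 1]{Gui}.

\subsection{Accessibility}

A \emph{splitting} is a decomposition as a finite graph of groups. Call it a \emph{$C$--splitting} if it is minimal, its edge groups have order at most $C$, and no vertex of valence two lying on two distinct edges has group equal to both edge groups. For a finitely generated group, the number of edges of a $C$--splitting is bounded \cite{Lin,Wei}.

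\begin{lemma}\label{l:Theta}
A limit group $L$ has a $C$--splitting $\Theta$, possibly with no edges, such that every bounded subgroup of $L$ is elliptic, and each vertex group $V$ has a finite family of bounded subgroups relative to which it does not split over a group of order at most $C$.
\end{lemma}

\begin{proof}
List the bounded subgroups of $L$, and let $\mathcal B_j$ consist of the conjugates of the first $j$. Let $\Theta_j$ be a $C$--splitting relative to $\mathcal B_j$ with as many edges as possible. This number is non-increasing in $j$, so it is constant for $j\ge j_0$.

For $j\ge j_0$, the splitting $\Theta_j$ has the maximal number of edges relative to $\mathcal B_{j_0}$. So none of its vertex groups splits over a group of order at most $C$ relative to the members of $\mathcal B_{j_0}$ which it contains, since such a splitting would refine $\Theta_j$. Hence these vertex groups, and with them the members of $\mathcal B_j$, are elliptic in $\Theta=\Theta_{j_0}$. Finally, an infinite member of $\mathcal B_{j_0}$ fixes only one vertex of the tree of $\Theta$. So those lying in a vertex group $V$ form finitely many $V$--conjugacy classes.
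\end{proof}

\section{The shortening argument}\label{s:short}

Let $G$ act on a simplicial tree with one orbit of edges, let $e$ be an oriented edge with stabiliser $A$, and let $u$ be its origin. Let $\psi$ be a homomorphism defined on $G$, and let $z$ centralise $\psi(A)$. If the path from $u$ to $gu$ is $g_1e^{\epsilon_1},\dots,g_ke^{\epsilon_k}$, put
\begin{equation}\label{e:twist}
\psi_z(g)=z_1\cdots z_k\,\psi(g),\qquad z_i=\psi(g_i)z^{\epsilon_i}\psi(g_i)^{-1}.
\end{equation}
This is the homomorphism which conjugates one factor of the amalgam by $z$, or multiplies the stable letter by $z$. Changing the base vertex $u$ changes it by a conjugation. For $c$ central in $A$, the \emph{Dehn twist} by $c$ is $\tau=\mathrm{id}_c$, and $\psi\tau^m=\psi_{\psi(c)^m}$. When $\psi$ takes values in $\Gw$, this formula defines $\psi\tau^m$ for all $m\in\Z^\omega$, and $\psi\tau^{m\pm1}=(\psi\tau^m)\circ\tau^{\pm1}$.

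Next let $W$ be a vertex group of a splitting of $G$. Suppose that $\sigma\in\Aut(W)$ acts on the group of each edge $e$ leaving this vertex as conjugation by some $g_e\in W$. The associated \emph{vertex automorphism} of $G$ applies $\sigma$ to $W$, applies the identity to the other vertex groups, and replaces each such edge $e$ by $g_ee$. On the other vertex groups, viewed as subgroups of $G$, it is a conjugation. We call $W$ \emph{quadratically hanging} (QH) if it maps with finite kernel onto the group of a compact hyperbolic $2$--orbifold, so that each incident edge group is finite or maps into a boundary subgroup.

\begin{definition}
The group $\Mod(G)$ is generated by the inner automorphisms and by the following automorphisms of splittings with finitely generated virtually abelian edge groups: Dehn twists, and vertex automorphisms for which $W$ is virtually abelian or QH.
\end{definition}

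The next lemma is essentially due to Rips and Sela \cite[Section 5]{RS}; see \cite{WR} for groups with torsion.

\begin{lemma}\label{l:shrink}
Let $V\le\Gamma_\lambda$ and $T\subset\mathcal T$ satisfy the hypotheses of Theorem \ref{t:Gui}, and let $Y$ be an axial or Seifert piece with stabiliser $W$. There are $x\in Y$ and $\sigma_k\in\Aut(W)$ such that each $\sigma_k$ is a conjugation on the stabiliser in $W$ of each point of $Y$, and $d(x,\sigma_k(w)x)\to0$ for every $w\in W$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is axial, with kernel $W_0$ and orientation-preserving subgroup $W^+$. By Lemma \ref{l:arc}(3), $W\le E(g)$ for some $g$. The subgroup $Z_W=W\cap Z(g)$ has finite index, is central in $W^+$, and is inverted by reflections. The group $A=W^+/W_0$ is a dense, finitely generated subgroup of $\R$, and the image of $Z_W$ contains $mA$ for some $m\ge1$.

The Euclidean algorithm gives $\beta_k\in\Aut(A)$ with $\beta_k(a)\to0$ for all $a\in A$. After passing to a subsequence and replacing $\beta_k$ by $\beta_k\beta_1^{-1}$, we have $\beta_k\equiv1\bmod 2m$. Lift $(\beta_k-1)/2$ to a homomorphism $\eta_k\colon A\to Z_W$, and put $\sigma_k(w)=w\,\eta_k(\bar w)^2$ for $w\in W^+$. This automorphism of $W^+$ fixes $W_0$ pointwise and induces $\beta_k$. If $W=W^+$, any $x$ will do. Otherwise fix a reflection $r$, let $x$ be its fixed point, and put $\sigma_k(r)=r$. Then $\sigma_k$ acts on $\langle W_0,wr\rangle$ as conjugation by $\eta_k(\bar w)$.

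Suppose that $Y$ is Seifert, with orbifold $\Sigma$. Let $I$ be a transverse arc of measure $\epsilon$ starting at a fixed base point, which determines $x\in Y$. Follow each separatrix, and each half-leaf from an end of $I$, until it meets $I$ or a singular point (cone points count as singular). These segments, $I$ and $\partial\Sigma$ cut $\Sigma$ into rectangles. The number of cells is bounded independently of $I$, and each edge has measure at most $\epsilon$. So the combinatorial type is constant along some sequence $\epsilon_k\to0$. The homeomorphisms carrying the first decomposition to the others induce $\beta_k\in\Aut(\pi_1\Sigma)$ with $d(x,\beta_k(q)x)\to0$ for all $q$.

A finitely presented group has only finitely many extensions with a given finite kernel. Hence, along a subsequence, the $\beta_k\beta_1^{-1}$ lift to automorphisms $\sigma_k$ of $W$. These permute the finitely many conjugacy classes of finite subgroups and of preimages of boundary subgroups, and each such subgroup has finite outer automorphism group. So, along a further subsequence, $\sigma_k\sigma_1^{-1}$ is a conjugation on each of them.
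\end{proof}

From now on, $L\le\Gw$ is a limit group and $\Theta$ is given by Lemma \ref{l:Theta}. A homomorphism $\psi\colon L\to\Gw$ is \emph{admissible} if it is a conjugation on every bounded subgroup of $L$. Its \emph{length} is
\[ |\psi|=\sum_V\|\psi|_V\|, \]
the sum being over the vertex groups of $\Theta$, which are finitely generated. A subgroup of $L$ is \emph{elementary} if it is virtually cyclic (possibly finite) or lies in $E(g)$ for a loxodromic $g\in L$.

\begin{definition}
A \emph{move} is a Dehn twist or vertex automorphism $\alpha$ of a splitting $\Lambda$ of $L$ with the following properties.
\begin{enumerate}
\item[(M1)] The edge groups are elementary. If $\alpha$ is a vertex automorphism then $W$ is elementary or QH.
\item[(M2)] Every bounded subgroup of $L$ is elliptic in $\Lambda$, and $\alpha$ is a conjugation on it.
\item[(M3)] Every torsion-free abelian $Z\le L$ has a subgroup $Z'$ such that $Z/Z'$ is finitely generated, $Z'$ is elliptic in $\Lambda$, and $\alpha$ is a conjugation on $Z'$.
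\end{enumerate}
A move $\alpha$ \emph{shortens} $\psi$ if $|\psi\alpha|<|\psi|$, or if $\alpha$ is a Dehn twist and $|\psi\alpha^m|<|\psi|$ for some $m\in\Z^\omega$.
\end{definition}

\begin{theorem}\label{t:short}
If $\psi\colon L\to\Gw$ is admissible and injective and $|\psi|$ is infinite, then some move shortens $\psi$.
\end{theorem}

\begin{proof}
Choose a vertex group $V=\langle S\rangle$ of $\Theta$ with $\lambda=\|\psi|_V\|$ infinite, and let $o$ realise this norm. Let $V$ act on $\mathcal T$ through $\psi$. The function $\sum_{s\in S}d(y,sy)$ takes its minimum value $1$ at $y=o$. So $V$ has no fixed point and has a minimal subtree $T$. We have $o\in T$, since otherwise moving $o$ towards $T$ would decrease the sum.

Let $B\le V$ be bounded. Then so is $\psi(B)$, and its elements have finite translation length. By Lemma \ref{l:arc}(3) and Serre's lemma, $B$ fixes a point of $T$. So Theorem \ref{t:Gui} applies, by Lemmas \ref{l:arc} and \ref{l:Theta}. Subdivide so that $o$ is not interior to an edge piece. Choose a piece $Y$ whose translates meet the segments $[o,so]$, $s\in S$, in total length $\mu>0$.

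\medskip
\textbf{Case 1:} $Y=[p,q]$ is an edge.

Collapsing everything outside the translates of $Y$ gives a nontrivial one-edge splitting of $V$ relative to its bounded subgroups. So the edge group has order greater than $C$. By Lemma \ref{l:arc}(2) it has a central element $c$ such that $\psi(c)$ is loxodromic and $z=\psi(c)^m$ takes $q$ to $p$, for some $m\in\Z^\omega$.

Orient $Y$ from $p$ to $q$, and use \eqref{e:twist} with the image of $o$ as base vertex. Suppose that $[o,so]$ crosses translates $[a_1,b_1],\dots,[a_k,b_k]$ of $Y$, in this order and direction. Then $z_ib_i=a_i$, so
\[ d(o,\psi_z(s)o)\le d(o,a_1)+d(b_1,a_2)+\dots+d(b_k,so). \]
The sum of these terms over $s\in S$ is $1-\mu$. So the $m$th power of the twist by $c$ decreases $\|\psi|_V\|$.

\medskip
\textbf{Case 2:} $Y$ is axial or Seifert.

Collapse the edges of the skeleton which are not adjacent to a translate of $Y$. The vertices of the resulting tree correspond to the translates of $Y$ and to complementary subtrees of $T$, which may be points. The edge groups at $W$ are the stabilisers $W_{p_i}$, where $p_1,\dots,p_r$ represent the $W$--orbits of points at which $Y$ meets other pieces. As in Case 1, $|W_{p_i}|>C$.

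Take $x$ and $\sigma_k$ from Lemma \ref{l:shrink}, and let $\sigma_k$ act on $W_{p_i}$ as conjugation by $g_{i,k}\in W$. We can arrange that $g_{i,k}p_i\to x$. Indeed, if some $w\in W_{p_i}$ acts nontrivially on $Y$, then $g_{i,k}p_i$ is the only fixed point of $\sigma_k(w)$ in $Y$, so it is the midpoint of $[x,\sigma_k(w)x]$. Otherwise $Y$ is axial and $W_{p_i}=W_0$. We may then multiply $g_{i,k}$ by any element of $Z_W$, and $Z_W$ has dense orbits. It follows that
\begin{equation}\label{e:conv}
\sigma_k(w)g_{i,k}p_i\to x\qquad\text{for all }w\in W.
\end{equation}

Let $\alpha_k$ be the associated vertex automorphism of $V$. There is an $\alpha_k$--equivariant automorphism of the collapsed skeleton which fixes the vertex $Y$ and sends the edge at $wp_i$ to the edge at $\sigma_k(w)g_{i,k}p_i$. On the star of each complementary vertex it agrees with an element of $V$.

Apply it to the itinerary of $[o,so]$. A subsegment in a complementary subtree is replaced by a translate of itself. A subsegment $v[wp_i,w'p_j]$ of $vY$ is replaced by
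\[ \alpha_k(v)\,[\sigma_k(w)g_{i,k}p_i,\ \sigma_k(w')g_{j,k}p_j]. \]
If $o$ lies in $vY$ and in no complementary subtree, the endpoints $o$ and $so$ are replaced by $\alpha_k(v)x$ and $\alpha_k(sv)x$. In all cases we obtain a point $o_k$, independent of $s$, and paths from $o_k$ to $\alpha_k(s)o_k$. By \eqref{e:conv}, their total length tends to $1-\mu$. So $\alpha_k$ decreases $\|\psi|_V\|$ for large $k$.

\medskip
In both cases, each subgroup fixing a point of $T$ is elliptic in our splitting of $V$, and our automorphism is a conjugation on it. This applies to the finite edge groups of $\Theta$. So we can refine $\Theta$ at $V$, and extend the automorphism to a Dehn twist or vertex automorphism $\alpha$ of $L$. (In Case 1 we then collapse the edges of $\Theta$.) The extension is a conjugation on the other vertex groups of $\Theta$, so it shortens $\psi$ and satisfies (M2).

For (M1), the edge groups at a Seifert piece are virtually cyclic. The stabiliser of an edge or axial piece is mapped by $\psi$ into $E(\psi(g))$, for some $g\in V$ with $\psi(g)$ loxodromic. Then $g$ is loxodromic, since otherwise $\langle g\rangle$ would be bounded and $\psi(g)$ conjugate to $g$. As $\psi$ is injective, the stabiliser centralises or inverts $g^M$, so it lies in $E(g)$.

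For (M3), we may assume that $Z$ is not cyclic. It acts on the tree of $\Theta$ with trivial edge stabilisers, so it is elliptic, and we may assume that $Z\le V$. It suffices to find $Z'$ fixing a point of $T$. If $Z$ has no hyperbolic element, the fixed set of a nontrivial element of $Z$ is a $Z$--invariant interval, by Lemma \ref{l:arc}(1). A subgroup of index at most two fixes it. Otherwise $Z$ acts by translations on a line, and we let $Z'$ be the kernel. If $Z/Z'$ is not cyclic then it has dense orbits. In that case the line lies in a single piece, which is $Z$--invariant and hence axial, so $Z/Z'$ is finitely generated.
\end{proof}

\section{Shortening quotients}\label{s:quot}

We want a shortest homomorphism among those obtained from the inclusion $L\to\Gw$ by moves. The difficulty is that the coordinates of the inclusion need not be homomorphisms on $L$, so an unbounded number of moves might destroy relations. The first step is to reduce to finitely many moves.

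\begin{lemma}\label{l:finite}
There is a finite set $\mathcal M$ of moves such that every admissible injective homomorphism of infinite length is shortened by a member of $\mathcal M$.
\end{lemma}

\begin{proof}
These homomorphisms form a countable intersection of internal sets of tuples. Being shortened by a given move is an internal condition on a tuple. It is specified by finitely many words in the generators of $L$; for a Dehn twist this follows from \eqref{e:twist}. So only countably many such conditions occur. They cover our set by Theorem \ref{t:short}, and by saturation finitely many of them do.
\end{proof}

Write $\mathcal M=\{\alpha_1,\dots,\alpha_k\}$, with splittings $\Lambda_1,\dots,\Lambda_k$. A subgroup of $L$ is \emph{stationary} if every $\alpha_j$ is a conjugation on it. Bounded subgroups are stationary.

We do not yet know that edge groups are finitely generated, and the following definitions deal with this. Let $Z=L\cap Z(g)$, with $g\in L$ loxodromic. By (M3), $Z$ has a stationary subgroup $Z^\flat$, elliptic in every $\Lambda_j$, with $Z/Z^\flat$ finitely generated. The normaliser of $Z$ acts on it by $\pm1$, so the groups $Z^\flat$ can be chosen equivariantly under conjugation in $L$. Let $H\le L$.
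\begin{itemize}
\item A \emph{large} subgroup of $H$ is a group $H\cap Z^\flat$ which is not finitely generated.
\item $H$ is \emph{almost finitely generated} if it is generated by finitely many elements and finitely many large subgroups. Elementary subgroups have this property.
\item A homomorphism $H\to\Gw$ is \emph{tame} if it is a conjugation on each large subgroup of $H$. Restrictions of tame homomorphisms are tame.
\end{itemize}

By (Z), a conjugation on a large subgroup is determined by its value on one nontrivial element. Suppose that $H$ is almost finitely generated. Let $S_H$ consist of the finitely many generating elements and one nontrivial element of each generating large subgroup. Then a tame homomorphism $\psi$ is determined by $\psi|_{S_H}$, and each value $\psi(h)$ is an internal function of $\psi|_{S_H}$. We call a set of tame homomorphisms \emph{internal} if the corresponding set of tuples is.

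\begin{proposition}\label{p:internal}
An almost finitely generated subgroup $H\le L$ has a finite family $\mathcal U_H$ of finitely generated stationary subgroups with the following property. The set $\mathcal D(H)$ of tame homomorphisms $H\to\Gw$ which are conjugations on the members of $\mathcal U_H$ is internal.
\end{proposition}

\begin{proof}
We begin with three special cases.

If $H$ is stationary, take $\mathcal U_H=\{\langle S_H\rangle\}$. Then $\mathcal D(H)$ is the set of all conjugations, which is internal.

If $H$ lies in a QH group, it has no large subgroups. So it is finitely generated, hence finitely presented, and we take $\mathcal U_H=\emptyset$.

If $H$ is elementary, we again take $\mathcal U_H=\emptyset$. Either $H$ is finitely presented, or it has a unique large subgroup $A$, which is normal with $H/A$ finitely presented. In the second case, a tame homomorphism is given by a conjugator for $A$ and by the images of finitely many elements $s$. These data must respect finitely many relations, together with the relations $sas^{-1}=a^{\pm1}$ for $a\in A$. By (Z), it suffices to impose the latter for one nontrivial $a$. So $\mathcal D(H)$ is internal.

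We now prove, by induction on $j$, that the proposition holds whenever $\alpha_{j+1},\dots,\alpha_k$ are conjugations on $H$. The case $j=0$ is the stationary case, and $j=k$ is the general one.

Let $j\ge1$. The group $H$ is generated by finitely many elements and finitely many subgroups which are elliptic in $\Lambda_j$. So it acts cocompactly on a subtree of the tree of $\Lambda_j$, and inherits a splitting with elementary edge groups. Each vertex group $H_v$ is generated by a finite set, the incident edge groups, and finitely many conjugates of large subgroups of $H$ \cite[Section 1]{Gui}. So $H_v$ is almost finitely generated. By (M1), either $H_v$ is elementary, or it lies in a QH group, or $\alpha_j$ is a conjugation on it. Thus the proposition holds for $H_v$. Put $\mathcal U_H=\bigcup_v\mathcal U_{H_v}$.

Large subgroups of $H$ are elliptic, so a homomorphism on $H$ is tame exactly when its restrictions to the $H_v$ are. An element of $\mathcal D(H)$ is therefore given by elements of the sets $\mathcal D(H_v)$ and images of the stable letters, subject to one condition for each edge. This condition says that two tame homomorphisms agree on the edge group $H_e$, and it can be checked on the finite set $S_{H_e}$. So $\mathcal D(H)$ is internal.
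\end{proof}

Let $\varphi\colon F\to L$ be an epimorphism from a free group of finite rank, with coordinates $\varphi_n\colon F\to\Gamma_n$. Lift the automorphisms $\alpha_j^{\pm1}$ to endomorphisms of $F$. Let $\mathcal O_n$ be the set of compositions of $\varphi_n$ with products of these lifts, and let $\mathcal O$ be the ultraproduct of the $\mathcal O_n$. Then $\mathcal O$ is the smallest internal set which contains $\varphi$ and is invariant under the lifts.

\begin{proposition}\label{p:quot}
Each element of $\mathcal O$ induces a tame homomorphism $L\to\Gw$ which is a conjugation on every finitely generated stationary subgroup, and in particular is admissible. If $\psi\in\mathcal O$ has minimal length, then either $\psi$ is not injective on $L$ or $|\psi|$ is finite.
\end{proposition}

\begin{proof}
Let $U$ be finitely generated and stationary. The elements of $\mathcal D(L)$ which are conjugations on $U$ form an internal set containing the inclusion. It is invariant under the $\alpha_j^{\pm1}$, because it is defined by being a conjugation on certain stationary subgroups. So it contains $\mathcal O$, which proves the first claim.

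Let $\psi\in\mathcal O$, and let $\tau\in\mathcal M$ be a Dehn twist. The set of $m\in\Z^\omega$ with $\psi\tau^m\in\mathcal O$ is internal, contains $0$, and is closed under adding $\pm1$. So it is all of $\Z^\omega$. Hence no member of $\mathcal M$ shortens an element of $\mathcal O$ of minimal length, and Lemma \ref{l:finite} gives the second claim.
\end{proof}

An element $\psi\in\mathcal O$ of minimal length exists because $\mathcal O$ is internal. We call $\psi\colon L\to\psi(L)$ a \emph{shortening quotient} of $L$.

\section{Limit groups}\label{s:limit}

A limit group $H$ is \emph{relatively finitely presented} if, for an epimorphism $\varphi\colon F\to H$ with $F$ free of finite rank, there are finitely generated subgroups $B_1,\dots,B_m\le F$ with bounded images such that $\ker\varphi$ is normally generated by a finite set together with the groups $B_i\cap\ker\varphi$. By Tietze transformations this does not depend on $\varphi$. If $H$ has a splitting with finitely generated edge groups and relatively finitely presented vertex groups, then $H$ is relatively finitely presented.

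\begin{theorem}\label{t:good}
Every limit group $L$ is relatively finitely presented, and its elementary subgroups are finitely generated.
\end{theorem}

For homomorphisms $\varphi,\varphi'\colon F\to\Gw$, write $\varphi\ge\varphi'$ if $\varphi'=\psi\circ\varphi$ for an admissible homomorphism $\psi$ on $\varphi(F)$. This relation is transitive. Write $\varphi>\varphi'$ if moreover $\ker\varphi\ne\ker\varphi'$.

\begin{theorem}[Compare {\cite[Theorem 5.2]{Groves}, \cite[Theorem 13]{JS}, \cite[Section 6]{GH}}]\label{t:dcc}
There is no infinite sequence $\varphi_1>\varphi_2>\cdots$.
\end{theorem}

We prove the two theorems together. Call $L$ \emph{good} if all its finitely generated subgroups are relatively finitely presented, and $L\cap Z(g)$ is finitely generated for each loxodromic $g\in L$. Otherwise $L$ is \emph{bad}. We apply the same words to a homomorphism $F\to\Gw$ with image $L$.

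\begin{lemma}\label{l:descend}
If $\varphi$ is bad, then there is a bad $\varphi'$ with $\varphi>\varphi'$.
\end{lemma}

\begin{proof}
Let $L=\varphi(F)$, and let $\psi$ be a shortening quotient. We first show that $L$ is good if $\psi(L)$ is.

Suppose then that $\psi(L)$ is good. Since $\psi$ is tame, it would embed a large subgroup of $L$ in a group $\psi(L)\cap Z(g)$. So $L$ has no large subgroups, and its elementary subgroups are finitely generated. Let $H\le L$ be finitely generated. As in the proof of Proposition \ref{p:internal}, split $H$ using $\Lambda_k$, split the vertex groups using $\Lambda_{k-1}$, and so on. All edge groups, and hence all vertex groups, are now finitely generated. The process ends with groups which are elementary, lie in QH groups, or are stationary. Those of the first two kinds are finitely presented. Those of the third kind are conjugate in $\Gw$ to subgroups of $\psi(L)$, by Proposition \ref{p:quot}. So $H$ is relatively finitely presented, and $L$ is good.

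Thus $\psi(L)$ is bad, and it remains to show that $\psi$ is not injective. Otherwise, by Proposition \ref{p:quot}, $\psi(L)$ has a splitting with finite edge groups and bounded vertex groups. Its finitely generated subgroups inherit such splittings, so they are relatively finitely presented. A group $\psi(L)\cap Z(g)$ is either cyclic or elliptic in this splitting. In the elliptic case its elements have finite translation length, and by Lemma \ref{l:basic}(1) the elements of $Z(g)$ with this property form a cyclic group. So $\psi(L)$ would be good, a contradiction.
\end{proof}

\begin{lemma}\label{l:chain}
If $\varphi_1>\varphi_2>\cdots$, then there is a bad $\varphi_\infty$ with $\varphi_j\ge\varphi_\infty$ for all $j$.
\end{lemma}

\begin{proof}
Consider the following countable family of internal conditions on a homomorphism $\chi\colon F\to\Gw$, where $B$ ranges over the finitely generated subgroups of $F$.
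\begin{itemize}
\item $\chi(w)=1$ for each $w\in\bigcup_j\ker\varphi_j$, and $\chi(w)\ne1$ for each other $w$.
\item $\chi|_B$ is conjugate to $\varphi_j|_B$ whenever $\varphi_j(B)$ is bounded.
\item $\|\chi|_B\|\ge m$ for each $m\in\N$, if no $\varphi_j(B)$ is bounded.
\end{itemize}
Any finitely many of them hold for $\varphi_i$ with $i$ large. By saturation, they all hold for some $\varphi_\infty$, and then $\varphi_j\ge\varphi_\infty$ for all $j$.

Suppose that $\varphi_\infty(F)$ is relatively finitely presented, with subgroups $B_1,\dots,B_m$ as in the definition. For large $j$, each $\varphi_j(B_i)$ is bounded, so $B_i\cap\ker\varphi_\infty\le\ker\varphi_j$. The finitely many remaining relations also lie in $\ker\varphi_j$ for large $j$. So $\ker\varphi_j=\ker\varphi_\infty$, which contradicts $\varphi_j>\varphi_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:good} and \ref{t:dcc}]
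Suppose that some $\varphi_1\colon F\to\Gw$ is bad, and write $F=\{w_1,w_2,\dots\}$. Given a bad $\varphi_j$, use Lemma \ref{l:descend} to choose a bad $\varphi_{j+1}$ with $\varphi_j>\varphi_{j+1}$, and with $\varphi_{j+1}(w_j)=1$ if this is possible. Let $\varphi_\infty$ be given by Lemma \ref{l:chain}.

By Lemma \ref{l:descend} there is a bad $\varphi'$ with $\varphi_\infty>\varphi'$. It kills some $w_j\notin\ker\varphi_\infty$. But $\varphi'$ was available at step $j$, so $w_j\in\ker\varphi_{j+1}\le\ker\varphi_\infty$, a contradiction. So every limit group is good, which gives Theorem \ref{t:good}. Theorem \ref{t:dcc} now follows from Lemma \ref{l:chain}.
\end{proof}

\section{Makanin--Razborov diagrams}\label{s:MR}

Without the Noetherian property, a sequence of homomorphisms need not factor through its limit group. As in \cite{JS}, we use finitely presented covers instead. Here one cover has to carry several splittings at once.

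\begin{lemma}\label{l:cover}
Let $G$ be finitely presented, let $G\to L$ be an epimorphism onto a limit group, and let $\Theta$ and $\mathcal M$ be as above. Then this map is a composition of epimorphisms $G\to\widehat L\to L$, where $\widehat L$ is finitely presented and:
\begin{enumerate}
\item $\widehat L$ has a splitting over finite groups whose vertex groups map onto those of $\Theta$;
\item each member of $\mathcal M$ lifts to an element of $\Mod(\widehat L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Present $G$ as a quotient of $F$. By Theorem \ref{t:good}, the kernel of $F\to L$ is normally generated by a finite set $R_0$ and by elements $r_1,r_2,\dots$ of $B_1\cup\dots\cup B_m$, where the $B_i$ are finitely generated and have bounded images. We may assume that $R_0$ contains the relators of $G$. Put $L_t=F/\ncl{R_0,r_1,\dots,r_t}$.

Let $\Lambda$ be one of $\Theta,\Lambda_1,\dots,\Lambda_k$. We claim that, for all large $t$, it lifts to a splitting of $L_t$ with the same graph and edge groups, in which each finitely presented vertex group is unchanged and each other vertex group is replaced by a group mapping onto it.

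By Theorem \ref{t:good}, the edge groups of $\Lambda$ are finitely generated and virtually abelian, so the vertex groups are finitely generated. Write each vertex group as the direct limit of a sequence of epimorphisms of finitely presented groups containing the incident edge groups. Use a constant sequence if the vertex group is finitely presented. Then $L$ is the direct limit of the fundamental groups $H_s$ of the resulting graphs of groups.

The images of the $B_i$ are elliptic in $\Lambda$. So, for some large $s$, the map $F\to L$ lifts to an epimorphism $f\colon F\to H_s$ which kills $R_0$ and sends each $B_i$ into a conjugate of a vertex group. Since $H_s$ is finitely presented, $\ker f$ dies in $L_t$ for all large $t$, and then
\[ L_t=H_s/\ncl{f(r_1),\dots,f(r_t)}. \]
Each $f(r_i)$ is conjugate to an element of a vertex group which dies in $L$. So this quotient merely replaces the vertex groups of $H_s$ by quotients which still map to those of $\Lambda$. This proves the claim.

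Take $\widehat L=L_t$, with $t$ large enough for all the splittings. The data defining a move lie in an edge group or in the finitely presented vertex group $W$. So the same data define a modular automorphism of $\widehat L$, which lifts the move.
\end{proof}

We now treat two situations in parallel.
\begin{enumerate}
\item[(a)] $G$ is finitely presented, and the actions $(\Gamma_n,X_n)$ are arbitrary.
\item[(b)] $G$ is finitely generated, and each $(\Gamma_n,X_n)$ is a fixed action of an equationally Noetherian group $\Gamma$.
\end{enumerate}
In case (a) we consider resolutions by finitely presented groups, and in case (b) resolutions by $\Gamma$--limit groups.

In case (b), the relations of a $\Gamma$--limit group are equivalent over $\Gamma$ to a finite subsystem. So a sequence of homomorphisms almost surely factors through its limit group, whose relations are exactly the words vanishing on the solutions of that subsystem. It follows that in both cases $G$ has only countably many resolutions of the kind considered. Their last groups have only countably many splittings over finite groups.

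\begin{proposition}\label{p:res}
Let $h_n\colon G\to\Gamma_n$ be homomorphisms, in case (a) or (b). There are a resolution of $G$ and a splitting of its last group $G_k$ over finite groups with the following property. Almost every $h_n$ factors through the resolution, with terminal maps $\psi_n$ such that $\psi=(\psi_n)\colon G_k\to\Gw$ has finite norm on each vertex group. In case (b), $\psi$ is injective.
\end{proposition}

\begin{proof}
Let $L_1$ be the image of $(h_n)\colon G\to\Gw$. In case (a) let $G_1=\widehat L_1$, and in case (b) let $G_1=L_1$. Then $h_n=h_n'\circ\pi_1$ almost surely. Let $M_1\le\Mod(G_1)$ be generated by the automorphisms of $G_1$ coming from $\mathcal M$.

In the definition of $\mathcal O$, we may choose endomorphisms of $F$ which lift these automorphisms and their inverses. So a shortening quotient of $L_1$ gives a homomorphism $\psi\colon G_1\to\Gw$ with coordinates $h_n'\circ\beta_n$, where $\beta_n\in M_1$. Thus $h_n=\psi_n\circ\beta_n^{-1}\circ\pi_1$ almost surely.

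If the shortening quotient is injective on $L_1$, then Proposition \ref{p:quot} finishes the proof. Otherwise, repeat the construction with $\psi_n\colon G_1\to\Gamma_n$ in place of $h_n$. The successive maps $F\to\Gw$ decrease strictly, so the process stops by Theorem \ref{t:dcc}.
\end{proof}

\begin{theorem}\label{t:acyl}
In case (a) or (b), there are finitely many resolutions of $G$, each with a splitting of its last group over finite groups, and a number $D$, with the following property. Every homomorphism from $G$ to one of the groups considered factors through one of these resolutions, with a terminal map of norm at most $D$ on each vertex group. In case (a), these data depend only on $G,\delta,R$ and $N$.
\end{theorem}

\begin{proof}
List the countably many triples consisting of a resolution, a splitting and a bound. If no finite set of them suffices, choose $h_n$ which is not accounted for by any of the first $n$. This contradicts Proposition \ref{p:res}.
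\end{proof}

Case (b) is a statement of the kind announced in \cite{GH}. Case (a) applies, for example, to all $k$--acylindrical actions on trees simultaneously, and so to all free products as in \cite{JS}.

Now let $\Gamma$ be relatively hyperbolic, and let every $X_n$ be its relative Cayley graph. Let $\Gs\le\Gw$ be the subgroup generated by $\Gamma$ and the ultrapowers $P_i^\omega$. It consists of the elements at finite distance from $1$ in $X^\omega$, so every bounded subgroup of $\Gw$ is conjugate into $\Gs$. For a related analysis of non-divergent sequences, see \cite[Section 7]{GH}.

\begin{lemma}\label{l:amalgam}
\begin{enumerate}
\item $\Gs$ is obtained by amalgamating each $P_i^\omega$ to $\Gamma$ along $P_i$.
\item If two homomorphisms from a finite group to $\Gs$ are conjugate in $\Gw$, then they are conjugate in $\Gs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose not. Let $w$ be a shortest word in $\mathcal A$ and the $P_i^\omega$ which is trivial in $\Gw$ but not in the amalgam, and read it as a polygon in $X^\omega$. Suppose that two $P_i^\omega$--edges lie in one coset. Then, cyclically, $w=aubv$, where $a,b$ are letters from $P_i^\omega$ and $u$ represents some $q\in P_i^\omega$. The words $uq^{-1}$ and $(aqb)v$ are shorter than $w$ and trivial in $\Gw$. So they are trivial in the amalgam, and hence so is $w$. Therefore all parabolic edges are isolated. By Lemma \ref{l:isol} their labels lie in $\Gamma$, and again $w$ is trivial in the amalgam, a contradiction.

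(2) By a coset we mean a left coset of some $P_i^\omega$, together with the index $i$. Suppose that a finite group $\Phi\le P_i^\omega$ stabilises a coset other than $P_i^\omega$. Take a shortest geodesic $[x,y]$ from $P_i^\omega$ to that coset. For $1\ne f\in\Phi$, this geodesic, its translate by $f$, and the parabolic edges $[x,fx]$ and $[y,fy]$ form a quadrilateral in which $[x,fx]$ is isolated. So $x^{-1}\Phi x\le\Gamma$, by Lemma \ref{l:isol}.

Using (1) and conjugating in $\Gs$, we may therefore assume that each of the two images either lies in $\Gamma$, or lies in some $P_i^\omega$ and stabilises no other coset. If both lie in $\Gamma$, the homomorphisms are conjugate in $\Gamma$ by \L o\'s's theorem. Otherwise each image stabilises exactly one coset. This coset is contained in $\Gs$; for an image in $\Gamma$ this is \L o\'s's theorem again. A conjugator takes one coset to the other, so it lies in $\Gs$.
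\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Under hypothesis (b), $\Gamma$ is equationally Noetherian by \cite[Theorem D]{GH}. So the two hypotheses of the theorem put us in cases (a) and (b) above.

In case (a) we use parabolic extensions with finite systems $\Sigma_i$. In case (b) we use those in which $Q_i$ is a subgroup of $P_i^\omega$ generated by $P_i$ and finitely many further elements. Then $\Sigma_i$ is equivalent to a finite subsystem, which determines $Q_i$. In either case there are countably many extensions. By Lemma \ref{l:amalgam}(1), $\Gs$ is a direct limit of the corresponding groups $\Gamma'$ of Definition \ref{d:ext}, along maps taking $Q_i$ into $P_i^\omega$.

Every map displayed in the theorem is a homomorphism $G\to\Gamma$. So, as in the proof of Theorem \ref{t:acyl}, it suffices to account for almost all terms of a given sequence $h_n\colon G\to\Gamma$ by one resolution and one map $\theta$. Take the resolution, the splitting and the map $\psi$ from Proposition \ref{p:res}.

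For each vertex group $V_u$, choose $\gamma_u\in\Gw$ so that $\theta_u=\gamma_u^{-1}\psi(\cdot)\gamma_u$ maps $V_u$ into $\Gs$. Orient the edges. For an edge $e$ from $u$ to $u'$, let $t_e\in G_k$ be its stable letter, which is trivial on a maximal subtree. The element $\gamma_u^{-1}\psi(t_e)\gamma_{u'}$ conjugates $\theta_{u'}$ to $\theta_u$ on the finite edge group $G_e$. By Lemma \ref{l:amalgam}(2) it equals $z_ea_e$, where $a_e\in\Gs$ and $z_e$ centralises $\theta_u(G_e)$.

The maps $\theta_u$, the elements $a_e$ and the conjugacy relations between them lift to some $\Gamma'$. In case (a) this is because the $V_u$ are finitely presented. In case (b) it is because they are finitely generated and the groups $\Gamma'$ embed in $\Gs$. Form $\Gh$ by adding to $\Gamma'$ a free letter $y_0$, and a letter $y_e$ centralising $\theta_u(G_e)$ for each edge $e$.

Represent elements of $G_k$ as loops in the graph of groups, based at a vertex $u_0$. Define $\theta\colon G_k\to\Gh$ by applying $\theta_u$ to the elements of $V_u$, replacing each edge $e$ by $y_ea_e$, and conjugating the result by $y_0$. Extend $\Gamma'\to\Gs$ to $\rho\colon\Gh\to\Gw$ by $y_0\mapsto\gamma_{u_0}$ and $y_e\mapsto z_e$. Then $\rho\circ\theta=\psi$. In particular, $\theta$ is injective in case (b).

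Being a specialisation amounts to finitely many equations. So the coordinates $\rho_n$ of $\rho$ are almost surely specialisations, and $\psi_n=\rho_n\circ\theta$ almost surely, as required.
\end{proof}

\section{Necessity of the Noetherian hypothesis}\label{s:sharp}

In this section the groups in a resolution may be arbitrary quotients of $G$, and the systems $\Sigma_i$ may be infinite.

\begin{theorem}\label{t:sharp}
Let $\Gamma$ be a finitely generated group with a non-elementary acylindrical action on a hyperbolic graph. If $\Gamma$ is not equationally Noetherian, then the conclusion of Theorem \ref{t:acyl} fails for $\Hom(G,\Gamma)$, for some finitely generated group $G$.
\end{theorem}

\begin{proof}
There are a free group $F_0$ of finite rank, elements $r_n\in F_0$, and homomorphisms $h_n\colon F_0\to\Gamma$ with $h_n(r_n)\ne1$ and $h_n(r_j)=1$ for $j<n$. By adding free generators, we may assume that each $h_n$ is onto. Fix a loxodromic $g\in\Gamma$, and extend $h_n$ to $F=F_0*F(x,y)$ by $x\mapsto g$ and $y\mapsto g^n$. Put
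\[ G=F\Big/\bigcap_n\ker h_n\ \le\ \Gamma^{\N}. \]
Let $Q$ be a quotient of $G$ through which infinitely many $h_n$ factor. Let $P\lhd Q$ be the image of the subgroup of finitely supported elements of $G$. It contains the images of the $r_n$. It is not finitely generated, since any finite subset of $P$ is killed by all but finitely many of these $h_n$, whereas $h_n(r_n)\ne1$.

We claim that the centraliser of each element of $P$ contains a non-abelian free group. Let $w\in G$ be supported in a finite non-empty set $J$, and choose $n\notin J$ such that $h_n$ factors through $Q$. Let $K_j\lhd G$ be the kernel of $h_j$. Then $w$ commutes with $\bigcap_{j\in J}K_j$. Each $h_n(K_j)$ is normal in $\Gamma$ and contains $h_n(yx^{-j})=g^{n-j}$. So $\bigcap_{j\in J}h_n(K_j)$ contains all conjugates of a nontrivial power of $g$, and hence contains a non-abelian free group $F'$. Taking iterated commutators, we see that $h_n(\bigcap_{j\in J}K_j)$ contains a term of the lower central series of $F'$. This proves the claim.

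Suppose that $Q$ acts minimally and nontrivially on a simplicial tree with finitely generated virtually abelian edge stabilisers. The centraliser of a hyperbolic element contains no non-abelian free group, so all elements of $P$ are elliptic. If $P$ fixes a point then, being normal, it fixes the whole tree. It is then finitely generated, which is false. Otherwise $P$ fixes a unique end, and so does $Q$. Then $Q$ contains no non-abelian free group, which is also false. So $Q$ has no nontrivial splitting over finitely generated virtually abelian groups.

The group $Q$ is not virtually abelian. Nor is it QH, since an infinite subgroup of a hyperbolic group has an element with virtually cyclic centraliser. Therefore $\Mod(Q)$ consists of inner automorphisms.

If the conclusion of Theorem \ref{t:acyl} held, infinitely many $h_n$ would factor through one resolution. Applying the above to $G_1,G_2,\dots$ in turn, we find that all the $M_i$ are inner and that these $h_n$ factor through $G\to G_k$. So the splitting of $G_k$ is trivial, and these $h_n$ have bounded norm. But the translation length of $h_n(y)=g^n$ tends to infinity.
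\end{proof}

For example, the theorem applies to $BS(2,3)*\Z$, which is not Hopfian and hence not equationally Noetherian. So, for resolutions in our sense, the theorem of Jaligot and Sela does not extend to finitely generated groups.

\begin{corollary}\label{c:sharp}
Let $\Gamma$ be a finitely generated non-elementary relatively hyperbolic group. Every finitely generated group has a Makanin--Razborov diagram over $\Gamma$ if and only if the parabolic subgroups are equationally Noetherian.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{t:main}. Conversely, given a diagram for $G$, extend each resolution by the epimorphism $G_k\to\theta(G_k)$. The group $\theta(G_k)\le\Gh$ inherits a splitting over finite groups, whose vertex groups are finitely generated and conjugate into $\Gamma'$. Specialisations have uniformly bounded norm on any finitely generated subgroup of $\Gamma'$. So the conclusion of Theorem \ref{t:acyl} holds for $G$. If this is so for every finitely generated $G$, then $\Gamma$ is equationally Noetherian by Theorem \ref{t:sharp}, and so are its subgroups.
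\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} E. Alibegovi\'c, \emph{Makanin--Razborov diagrams for limit groups}, Geom. Topol. 11 (2007), 643--666.

\bibitem{Bow} B. H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. 171 (2008), 281--300.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

\bibitem{Groves} D. Groves, \emph{Limit groups for relatively hyperbolic groups, II: Makanin--Razborov diagrams}, Geom. Topol. 9 (2005), 2319--2358.

\bibitem{GH} D. Groves and M. Hull, \emph{Homomorphisms to acylindrically hyperbolic groups I: Equationally noetherian groups and families}, Trans. Amer. Math. Soc. 372 (2019), 7141--7190.

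\bibitem{Gui} V. Guirardel, \emph{Actions of finitely generated groups on $\R$--trees}, Ann. Inst. Fourier 58 (2008), 159--211.

\bibitem{HK} G. C. Hruska and B. Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. 9 (2005), 1501--1538.

\bibitem{JS} E. Jaligot and Z. Sela, \emph{Makanin--Razborov diagrams over free products}, Illinois J. Math. 54 (2010), 19--68.

\bibitem{KM} O. Kharlampovich and A. Myasnikov, \emph{Irreducible affine varieties over a free group, II}, J. Algebra 200 (1998), 517--570.

\bibitem{Lin} P. A. Linnell, \emph{On accessibility of groups}, J. Pure Appl. Algebra 30 (1983), 39--46.

\bibitem{OsinPF} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007), 295--326.

\bibitem{OsinAH} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Raz} A. A. Razborov, \emph{On systems of equations in a free group}, Math. USSR-Izv. 25 (1985), 115--162.

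\bibitem{RS} E. Rips and Z. Sela, \emph{Structure and rigidity in hyperbolic groups, I}, Geom. Funct. Anal. 4 (1994), 337--371.

\bibitem{Sela1} Z. Sela, \emph{Diophantine geometry over groups I: Makanin--Razborov diagrams}, Publ. Math. Inst. Hautes \'Etudes Sci. 93 (2001), 31--105.

\bibitem{Sela7} Z. Sela, \emph{Diophantine geometry over groups VII: The elementary theory of a hyperbolic group}, Proc. Lond. Math. Soc. 99 (2009), 217--273.

\bibitem{SelaP} Z. Sela, \emph{Diophantine geometry over groups: a list of research problems}, unpublished.

\bibitem{Wei} R. Weidmann, \emph{On accessibility of finitely generated groups}, Q. J. Math. 63 (2012), 211--225.

\bibitem{WR} R. Weidmann and C. Reinfeldt, \emph{Makanin--Razborov diagrams for hyperbolic groups}, Ann. Math. Blaise Pascal 26 (2019), 119--208.

\end{thebibliography}

\end{document}
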